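\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newcommand{\sC}{\mathscr{C}}\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}\newcommand{\sU}{\mathscr{U}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\C}{\mathbf{C}}\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}\newcommand{\F}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
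\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trace}{trace}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}\DeclareMathOperator{\mult}{mult}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\title{The Trace of Frobenius for Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the trace of Frobenius on the Hecke category of any finite Coxeter group, for any diagram automorphism and any nonzero complex parameter $q$. The trace is semisimple exactly when the order polynomial does not vanish at $q$, and it is then the twisted Drinfeld center of Lusztig's asymptotic category. The multiplicities of its simple objects are given by Lusztig's homomorphism. The proofs are uniform and make no use of a finite reductive group.
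\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{} Let $G$ be a semisimple group over $\ol{\F}_p$ with a Steinberg endomorphism $F$. By Lusztig's classification \cite{Lus84}, the set of irreducible unipotent representations of $G^F$ depends only on the Weyl group $W$ and on the automorphism $\sigma$ of $W$ induced by $F$. Lusztig also found \cite{Lus93} that lists of ``unipotent characters'' can be written down for the non-crystallographic finite Coxeter groups, although there is no group $G$ in those types. One would like to have a category behind these lists.

\subsubsection{} There are two candidates. The first comes from the asymptotic category $\sJ_c$ of a two-sided cell $c$, which is multi-fusion for every finite Coxeter group \cite{Lus15a,EW21}. When $F$ is a Frobenius map, Lusztig \cite{Lus15b} identifies the unipotent representations in the family of $c$ with the $\sigma$-twisted Drinfeld center $\sZ_\sigma(\sJ_c)$. The second candidate is the categorical trace of Frobenius on the Hecke category, which recovers the unipotent representations when $G$ exists \cite{Ete24,Zhu25}.

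For split groups, Reeves \cite{Ree26} gave a uniform proof that the two candidates agree. His proof takes the semisimplicity of $\Rep(G^F)$ as an input, so it needs the group. In \cite[\S1.3]{Ree26} he suggests that the comparison should extend to twisted groups, and that it should hold for all finite Coxeter groups with semisimplicity as a consequence. We prove both statements, and we determine exactly for which $q$ they hold.

\subsubsection{}\label{sss:setup} Let $(W,S)$ be a finite Coxeter system, let $\sigma$ be an automorphism of $(W,S)$, and let $q\in\C^\times$. Let $V$ be the complexified geometric representation, on which $\sigma$ acts by permuting the simple roots, and put $R=\Sym(V)$. The role of Frobenius is played by the automorphism $\phi$ of $R$ which acts on $V$ by $q\sigma$. Choose homogeneous free generators $p_1,\dots,p_r$ of $R^W$, of polynomial degrees $d_i$, such that $\sigma(p_i)=\zeta_ip_i$, and set
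\[\Pi(q)=\prod_{i=1}^r(1-\zeta_iq^{d_i}).\]
When these data come from a group, $\pm\Pi(q)$ is the prime-to-$p$ part of $|G^F|$.

The automorphism $\phi$ acts on the category $\sS$ of Soergel bimodules, whose indecomposable objects up to shift are the $B_w$. We study two versions of its trace. One is an idempotent complete additive category $\sU$ with a grading shift (\S\ref{sss:def-U}). The other is the dg category $HH(\sH_W;\phi)$, where $\sH_W$ is the dg Hecke category generated by $\sS$ (\S\ref{sss:dg-hecke}). Put
\[\sZ=\bigoplus_{c=\sigma(c)}\sZ_\sigma(\sJ_c).\]
We write $J_z$ for the simple objects of the categories $\sJ_c$, and $(\psi_{w,z})$ for the matrix of Lusztig's homomorphism from the Hecke algebra to the asymptotic algebra (\S\ref{sss:cells}).

\begin{theorem}\label{thm:main}
Let $W$, $\sigma$ and $q$ be arbitrary.
\begin{enumerate}
\item Each of $\sU$ and $HH(\sH_W;\phi)$ is semisimple if and only if $\Pi(q)\neq0$. In that case $\sU$ is the category of graded objects of $\sZ$, and
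\[HH(\sH_W;\phi)\simeq\bigoplus_{c=\sigma(c)}D(\sZ_\sigma(\sJ_c)).\]
\item If $\Pi(q)\ne0$, then a simple object $N$ of $\sZ$ occurs in the trace of $B_w$ with graded multiplicity
\[m_N(w)=\sum_{z\in W}\psi_{w,z}\,[N:J_z].\]
\item For every $q$, including the zeros of $\Pi$, the indecomposable objects of $\sU$ up to shift are in bijection with the simple objects of $\sZ$.
\end{enumerate}
\end{theorem}

Part (1) is Maschke's theorem for a group which need not exist. Part (2) says that on Grothendieck groups the trace functor is Lusztig's homomorphism followed by induction to the center. In Corollary \ref{cor:groups} we specialize to finite reductive groups, including those of Suzuki and Ree. The split case recovers the main theorem of \cite{Ree26}.

We do not compare $\sZ$ with the lists of \cite{Lus93}, and we have nothing new to say about the groups $A_c$ or the gerbes that appear in \cite{Ree26}.

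\subsection{Overview}

\subsubsection{} The category $\sU$ consists of the finitely generated projective modules over a graded algebra $T$, the endomorphism algebra of the trace of $\bigoplus_wB_w$. Filtering by Lusztig's $a$-function produces subquotients $E_a$ of $T$. The algebra $E_a$ vanishes below degree $-2a$. If $\eta$ denotes the $a$-th power of a Lefschetz class, then the degree $-2a$ part is a ring under the product $g\eta f$. Relative hard Lefschetz shows that this ring is the tube algebra of the asymptotic category, whatever $q$ is. We deduce that $E_a$ is Morita equivalent to a non-negatively graded algebra with the tube algebra in degree zero. This proves part (3).

\subsubsection{} For part (1) we have to show that the positive degrees vanish and that the filtration splits. When $\Pi(q)\neq0$, a Mackey formula shows that the higher Hochschild homology is zero and that the graded dimension of $T$ is symmetric under $v\mapsto v^{-1}$. The two problems are then solved together by induction on $a$. Once the lower cells are known to be semisimple, the vanishing of higher homology forces them to split off. Then $E_a$ inherits the symmetry, so it vanishes above degree $2a$, and this kills the positive degrees.

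\subsubsection{Example} Take $W=\{1,s\}$, so that $\Pi(q)=1-q^2$. For $q\ne\pm1$ there are two simple objects $L_1$ and $L_s$ up to shift, and in $\sU$ we have
\[B_s\simeq L_s\sh{-1}\oplus L_s\sh{1},\qquad B_1\simeq L_s\oplus L_1.\]
For $SL_2(\F_q)$ these are the cohomology of $\mathbf{P}^1$ and the functions on $\mathbf{P}^1(\F_q)$. For $q=\pm1$ the square of the simple root acts non-nilpotently on the trace of $B_s$.

\subsubsection{Relationship to earlier work} The closest results are \cite{Lus15b}, \cite{Ree26} and \cite{Ete26}. For Frobenius maps of reductive groups, the description by $\sZ$ and the multiplicity formula are due to Lusztig \cite{Lus84,Lus15b}. Our Mackey formula is an algebraic version of the Bruhat filtration in \cite[\S2.2]{Lus15b}. The idea of reducing to a non-negatively graded object with the asymptotic category in degree zero is taken from \cite{Ree26}, where the positive degrees are removed by equivariant localization.

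Eteve \cite{Ete26} constructs a trace with a generic parameter $t$, integrally and in the free-monodromic setting, for root data other than those of Suzuki--Ree type. He proves that its endomorphism algebra is finite, self-dual and concentrated in degree zero once the order polynomial is inverted. He obtains semisimplicity over $\Q(t)$ by Tits deformation from the finite group. Theorem \ref{thm:main} needs no root datum, and it decides semisimplicity at every complex value of $q$.

The twisted additive trace is the one of \cite{BPW19}. The untwisted trace of Soergel bimodules was studied in \cite{GHW22}, where part (3) is established in type $A$ for $q=1$ and $\sigma=1$. The geometric counterpart of that specialization is the classification of unipotent character sheaves in \cite{BFO12,Lus15a}. Our use of relative hard Lefschetz follows the proof of rigidity in \cite{EW21}, and is related to the separable algebras of \cite{MMMTZ}.

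\subsection{Future directions}

\subsubsection{Non-crystallographic types} Lusztig expects the simple objects of $\sZ$ to match the lists of \cite{Lus93}; see \cite[\S7]{Lus15b}. For $\sigma=1$ this is checked in \cite{RT} for dihedral groups and for some cells of $H_3$ and $H_4$. By Theorem \ref{thm:main}, the remaining cases may be studied in the trace, which contains analogues of the cohomology of Deligne--Lusztig varieties.

\subsubsection{Roots of unity} At a zero of $\Pi$, the category $\sU$ resembles a category of projective modular representations. We count its indecomposable objects, but we do not compute its Cartan matrix.

\subsection{Notation and conventions}

\subsubsection{} All categories are $\C$-linear. For a graded vector space $M$ we put $M\sh{n}^i=M^{i-n}$ and $\dim_vM=\sum_i(\dim M^i)v^i$. For $h=\sum h_nv^n$ we put $X^{\oplus h}=\bigoplus_nX\sh{n}^{\oplus h_n}$. A bar denotes the substitution $v\mapsto v^{-1}$. A graded category is a category enriched in graded vector spaces, without Koszul signs, and $\Hom=\bigoplus_n\Hom^n$. Tensor products are written by juxtaposition, so $fX$ means $f\otimes\id_X$. We write $|w|$ for the length of $w$. A dg category is semisimple if it is a product of copies of $\Vect$, and $D(\sZ)$ is the dg category of complexes of ind-objects of $\sZ$.

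\section{Twisted traces}

\subsubsection{} This section reviews the formal properties of the additive trace. It has two parts:
\begin{itemize}
\item In \S\ref{ss:trace} we define the trace and describe its universal property.
\item In \S\ref{ss:fusion} we relate the trace of a multi-fusion category to its twisted center.
\end{itemize}

\subsection{The additive trace}\label{ss:trace}

\subsubsection{}\label{sss:def-trace} Let $\sC$ be a graded additive monoidal category which is pivotal, with evaluations and coevaluations of degree zero. Let $\phi$ be a graded monoidal autoequivalence. The graded category $\Tr(\sC,\phi)$ has the same objects as $\sC$. Its morphisms from $X$ to $Y$ are spanned by symbols $[Z,f]$, linear in $f\colon\phi(Z)X\to YZ$, subject to
\begin{equation}\label{eq:slide}
[Z,\ f\circ(\phi(g)X)]=[Z',\ (Yg)\circ f]
\end{equation}
for $g\colon Z\to Z'$ and $f\colon\phi(Z')X\to YZ$. Composition is given by
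\[[Z',f']\circ[Z,f]=[Z'Z,\ (f'Z)\circ(\phi(Z')f)].\]
The morphism spaces are coends. They are therefore unchanged if $Z$ and $Z'$ are restricted to a set of objects which generates $\sC$ under finite sums and homogeneous isomorphisms.

There is a functor $\sC\to\Tr(\sC,\phi)$ sending $f$ to $[\one,f]$, which we omit from the notation. There are also morphisms
\[\rot_{X,Z}=[Z,\id]\colon XZ\to\phi(Z)X\]
of degree zero. By \eqref{eq:slide} they are natural in $X$ and $Z$, and they satisfy
\begin{equation}\label{eq:rot}
\rot_{X,\one}=\id,\qquad \rot_{X,ZZ'}=\rot_{\phi(Z')X,Z}\circ\rot_{XZ,Z'}.
\end{equation}

By an \emph{ideal} of $\sC$ we mean a full subcategory $\sI$ with $\phi(\sI)=\sI$ which is closed under homogeneous isomorphisms, sums, summands, and tensor product on either side with any object. Taking the quotient by $\sI$ means killing the morphisms which factor through an object of $\sI$.

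\begin{lemma}\label{lem:trace}
\begin{enumerate}
\item The morphisms $\rot_{X,Z}$ are invertible.
\item We have $[Z,f]=(Y\ev)\circ(fZ^\vee)\circ\rot_{XZ^\vee,Z}\circ(X\coev)$.
\item Extending a graded functor $M$ from $\sC$ to $\Tr(\sC,\phi)$ amounts to giving natural maps $M(XZ)\to M(\phi(Z)X)$ of degree zero which satisfy \eqref{eq:rot}.
\item For an ideal $\sI$ we have $\Tr(\sC/\sI,\phi)=\Tr(\sC,\phi)/\sI$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse in (1) is $[Z^\vee,(X\coev)\circ(\phi(\ev)X)]$. Indeed, one use of \eqref{eq:slide} turns either composite into a zigzag. Statement (2) is also a zigzag identity.

For (3), define $M[Z,f]$ by the formula in (2). Naturality shows that this respects \eqref{eq:slide} and sends $\rot$ to the given maps. Naturality and \eqref{eq:rot} show that it respects composition. See also \cite[\S3]{BPW19}.

For (4), suppose that $f$ factors through $I\in\sI$. Then $[Z,f]$ factors through $IZ^\vee$ by (2). Conversely, a composite $[Z',f']\circ[Z,f]$ through $I$ is represented by a map which factors through $\phi(Z')IZ$.
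\end{proof}

\subsection{Multi-fusion categories}\label{ss:fusion}

\subsubsection{} Let $\sJ$ be a pivotal multi-fusion category, placed in degree zero, with a monoidal autoequivalence $\phi$. An object of the twisted center $\sZ_\phi(\sJ)$ is an object $N\in\sJ$ with natural isomorphisms $\phi(Y)N\simeq NY$ that are multiplicative in $Y$. The \emph{tube algebra} is the endomorphism algebra in $\Tr(\sJ,\phi)$ of the sum of the simple objects. The next statement is well known; compare \cite{Mug03} for $\phi=\id$.

\begin{proposition}\label{prop:tube}
The tube algebra is semisimple. The assignment $N\mapsto\Hom_\sJ(-,N)$ identifies $\sZ_\phi(\sJ)$ with its category of finite-dimensional right modules.
\end{proposition}

\begin{proof}
A finite-dimensional right module is a contravariant functor on $\Tr(\sJ,\phi)$. Its restriction to $\sJ$ is represented by some $N$. By Lemma \ref{lem:trace}, the extension to the trace consists of natural multiplicative isomorphisms $\Hom(\phi(Y)X,N)\simeq\Hom(XY,N)$. By duality and the Yoneda lemma, these are natural multiplicative isomorphisms $\phi(Y^\vee)N\simeq NY^\vee$. This proves the second assertion.

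Now $\sZ_\phi(\sJ)$ is the category of bimodule functors from $\sJ$ to a twist of $\sJ$. Module functors between semisimple module categories over a multi-fusion category form a semisimple category \cite[Theorems 2.16 and 2.18]{ENO05}. The first assertion follows.
\end{proof}

\section{A Mackey formula for the Hecke category}

\subsubsection{} Here we study the trace of $\sS$ through the Bruhat filtration. The section is arranged in four steps:
\begin{itemize}
\item In \S\ref{ss:soergel} we recall what we need about Soergel bimodules.
\item In \S\ref{ss:modules} we prove some homological facts about modules over $\sS$.
\item In \S\ref{ss:mackey} we compute the Hochschild homology when $\Pi(q)\ne0$.
\item In \S\ref{ss:socle} we deduce the statement that will split the cell filtration.
\end{itemize}

\subsection{Soergel bimodules}\label{ss:soergel}

\subsubsection{} Let $\bH$ be the Hecke algebra over $\Z[v^{\pm1}]$. It has a standard basis $\delta_w$ and a Kazhdan--Lusztig basis $b_x=\sum_{w\le x}h_{w,x}\delta_w$, with $h_{x,x}=1$ and $b_s=\delta_s+v$. We write $b_xb_y=\sum_zh_{x,y,z}b_z$.

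Grade $R$ by placing $V$ in degree $2$. Let $R_w$ be the bimodule $R$ with its right action twisted by $w$. For a graded bimodule $K$, let $\Gamma_iK$ consist of the elements supported on the union of the supports of the $R_w$ with $|w|\le i$. Let $\sF$ be the category of those $K$ for which this filtration is exhaustive and each $\Gamma_iK/\Gamma_{i-1}K$ is a finite sum of shifts of bimodules $R_w$ with $|w|=i$. Since $\Hom(R_w,R_y)=0$ for $w\ne y$, we can write functorially
\[\Gamma_iK/\Gamma_{i-1}K=\bigoplus_{|w|=i}\gr_w(K)\otimes_RR_w .\]
Here $\gr_w(K)$ is a graded free left $R$-module of finite graded rank $\rk_v\gr_w(K)$. Put
\[\ch K=\sum_wv^{|w|}\,\rk_v\gr_w(K)\,\delta_w\in\bH .\]

\subsubsection{} We use the following results of Soergel \cite[\S\S5--6]{Soe07} and Elias--Williamson \cite{EW14}.
\begin{enumerate}
\item[(S1)] The graded category $\sS$ is pivotal, and each object is a finite sum of shifts of the $B_w$. We have $B_w^\vee\simeq B_{w^{-1}}$ and $B_1=R$, and $B_{w_0}$ is a shift of $R\otimes_{R^W}R$. On every object the left and right actions of $R^W$ agree.
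\item[(S2)] The space $\Hom^n(B_x,B_y)$ is finite-dimensional and vanishes for $n<0$. For $n=0$ it is $\C$ if $x=y$, and zero otherwise.
\item[(S3)] The category $\sF$ contains $\sS$. For $X,Y\in\sS$ and $K\in\sF$ we have $XKY\in\sF$ and $\ch(XKY)=\ch X\cdot\ch K\cdot\ch Y$. Moreover $\ch B_w=b_w$, so that $\ch$ identifies the split Grothendieck ring of $\sS$ with $\bH$.
\item[(S4)] For $K\in\sF$, the left $R$-module $\Hom(B_x,K)$ is graded free of rank $\sum_wv^{|w|}h_{w,x}\rk_v\gr_w(K)$.
\end{enumerate}

\subsubsection{}\label{sss:phi} For a graded bimodule $X$, let $\phi(X)$ be $X$ with both actions precomposed with $\phi^{-1}$. This is a graded monoidal autoequivalence, with $\phi(R_w)\simeq R_{\sigma(w)}$ and $\phi(B_w)\simeq B_{\sigma(w)}$. It takes left multiplication by $p\in R$ on $X$ to left multiplication by $\phi(p)$ on $\phi(X)$. We denote the same functor for $q=1$ by $\sigma$.

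Choose $\nu$ with $\nu^2=q$. Multiplying the elements of degree $n$ by $\nu^n$ gives isomorphisms $\theta_X\colon\phi(X)\to\sigma(X)$. They are compatible with tensor products, and for a morphism $g$ of degree $n$ they satisfy
\begin{equation}\label{eq:theta}
\theta\circ\phi(g)=\nu^n\,\sigma(g)\circ\theta .
\end{equation}

\subsubsection{}\label{sss:def-U} Put $\sT=\Tr(\sS,\phi)$, and write $\sT(X,Y)$ for its morphism spaces. We define $\sU$ to be the idempotent completion of the category of degree zero morphisms in $\sT$. Let $T$ be the endomorphism algebra of $\bigoplus_wB_w$ in $\sT$, and let $e_w\in T$ be the projector onto $B_w$. Then $\sU$ is the category of finitely generated graded projective right $T$-modules, and $B_w$ corresponds to $e_wT$.

By (S2), the algebra $T$ is bounded below and has finite-dimensional graded pieces. Hence $\sU$ is a Krull--Schmidt category, and its indecomposable objects are the projective covers of the graded simple $T$-modules.

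\subsection{Modules over $\sS$}\label{ss:modules}

\subsubsection{} Let $A=\End_\sS(\bigoplus_wB_w)$. By (S2) it is non-negatively graded with $A^0$ semisimple, so graded modules which are bounded below have minimal projective resolutions. We regard graded right (resp.\ left) $A$-modules as contravariant (resp.\ covariant) graded functors on $\sS$. Each $\gr_y$ is a left module, and each $K\in\sF$ gives a right module $\wh K=\Hom(-,K)$.

The functor $K\mapsto\wh K$ is left exact. Comparing graded dimensions by (S4), we see that it takes
\begin{equation}\label{eq:flag}
0\to\Gamma_{i-1}K\to\Gamma_iK\to\Gamma_iK/\Gamma_{i-1}K\to0
\end{equation}
to an exact sequence. So does each $\gr_y$.

\begin{lemma}\label{lem:tor}
Let $K\in\sF$. Then $\wh K$ has finite projective dimension, and for every $y$ the evaluation map $\wh K\otimes^L_A\gr_y\to\gr_y(K)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
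The statement holds for $K\in\sS$ by the Yoneda lemma. If it holds for two terms of \eqref{eq:flag}, then it holds for the third. Suppose that it holds for all $R_w$ with $|w|<i$. Then it holds whenever $K=\Gamma_{i-1}K$. For $|w|=i$ the quotient $B_w/\Gamma_{i-1}B_w$ is a shift of $R_w$, so it holds for this $R_w$ too. We conclude by induction on $i$.
\end{proof}

\begin{corollary}\label{cor:gldim}
Every finite-dimensional graded left or right $A$-module has finite projective dimension.
\end{corollary}

\begin{proof}
The module $\wh{R_w}$ is free over $R$, which acts by $A$-linear maps. By the Koszul resolution, $\wh{R_w}/V\wh{R_w}$ has finite projective dimension. By (S4) this module is finite-dimensional. It contains the simple module labelled by $w$ once, and its other composition factors are labelled by elements $x>w$. Descending induction on $|w|$ shows that every simple right module has finite projective dimension. Hence $\Tor^A_n(A^0,A^0)=0$ for large $n$, and minimal resolutions give the claim on the left as well.
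\end{proof}

\subsection{Hochschild homology}\label{ss:mackey}

\subsubsection{} For $X,Y\in\sS$, consider the $A$-bimodule
\[M(Z',Z)=\Hom(\phi(Z')X,YZ).\]
Its Hochschild complex $C_\bullet(X,Y)$ has terms
\[C_n(X,Y)=\bigoplus M(Z_n,Z_0)\otimes\Hom(Z_{n-1},Z_n)\otimes\dots\otimes\Hom(Z_0,Z_1),\]
where the $Z_i$ run over the $B_w$. This complex computes $A\otimes^L_{A\otimes A^{\mathrm{op}}}M$, and its zeroth homology is $\sT(X,Y)$.

\begin{proposition}\label{prop:mackey}
Suppose that $\Pi(q)\neq0$. Then $C_\bullet(X,Y)$ is exact in positive degrees, and
\begin{equation}\label{eq:mackey}
\dim_v\sT(B_x,B_y)=\trace\big(h\mapsto\sigma^{-1}(b_y\,h\,b_{x^{-1}});\ \bH\big).
\end{equation}
In particular $T$ is finite-dimensional, and $\dim_v\sT(B_x,B_y)$ is bar-invariant.
\end{proposition}

\begin{proof}
\emph{Step 1.} Filter the diagonal bimodule $\Hom(Z,Z')$ by the subbimodules $\Hom(Z,\Gamma_iZ')$. By the exactness of $K\mapsto\wh K$ on \eqref{eq:flag}, the subquotients are sums of the bimodules
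\[A_w(Z,Z')=\gr_w(Z')\otimes_R\wh{R_w}(Z),\]
and each $w$ occurs once. The bimodule $\wt A_w=\gr_w\otimes_\C\wh{R_w}$ carries two commuting actions of $R$. Since $\gr_w(Z')$ is free over $R$, the Koszul complex of $\wt A_w$ on the differences of the two actions of a basis of $V$ is a resolution of $A_w$.

\emph{Step 2.} We compute the derived tensor product of $\wt A_w$ with $M$. As a functor of $Z$, the space $M(Z',Z)=\Hom(Y^\vee\phi(Z')X,Z)$ is representable, hence projective. Tensoring it with $\wh{R_w}$ gives
\[\Hom(Y^\vee\phi(Z')X,R_w)=\wh{K_w}(Z'),\qquad K_w=\phi^{-1}(YR_wX^\vee)\in\sF .\]
By Lemma \ref{lem:tor}, tensoring further with $\gr_w$ gives $Q_w=\gr_w(K_w)$, in homological degree zero. The first action of $R$ on $Q_w$ is the left action on $K_w$. The second is induced by left multiplication on the factor $R_w$. Thus the derived tensor product of $A_w$ with $M$ is the Koszul complex of $Q_w$ on the $r$ differences of these actions.

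\emph{Step 3.} The module $Q_w$ is finite free for the first action. So it is either zero or a Cohen--Macaulay $R\otimes R$-module of dimension $r$. An element $p\in R^W$ can be moved across $Y$, so its second action equals the first action of $\phi^{-1}(p)$. The zeroth Koszul homology is therefore a finite $R$-module killed by
\[p_i-\phi^{-1}(p_i)=(1-\zeta_i^{-1}q^{-d_i})\,p_i .\]
Since $\Pi(q)\ne0$, it is killed by every $p_i$, and so it is finite-dimensional. The $r$ differences are thus a homogeneous system of parameters for $Q_w$, hence a regular sequence. It follows that the higher Koszul homology vanishes, and that the zeroth has graded dimension $(1-v^2)^r\dim_vQ_w=\rk_vQ_w$.

\emph{Step 4.} The exactness of $C_\bullet(X,Y)$ now follows from the filtration of Step 1, and $\dim_v\sT(X,Y)=\sum_w\rk_vQ_w$. We have $\rk_vQ_w=\rk_v\gr_{\sigma(w)}(YR_wX^\vee)$. By (S3) this is the coefficient of $\delta_{\sigma(w)}$ in $\ch Y\cdot\delta_w\cdot\ch X^\vee$, which gives \eqref{eq:mackey}. The trace is bar-invariant because it can be computed in the basis $b_w$, whose structure constants are bar-invariant.
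\end{proof}

\subsection{Submodules supported away from an ideal}\label{ss:socle}

\begin{proposition}\label{prop:socle}
Suppose that $\Pi(q)\ne0$. Let $\sI$ be an ideal of $\sS$ and let $Y\in\sI$. Then neither $\sT(-,Y)$ nor $\sT(Y,-)$ has a nonzero graded $A$-submodule which vanishes on $\sI$.
\end{proposition}

\begin{proof}
Let $L$ be a graded right module which vanishes on $\sI$. We will show that $\Ext^*_A(L,\sT(-,Y))=0$ in all internal degrees.

By Proposition \ref{prop:mackey}, the complex $C_\bullet(-,Y)$ is a resolution of $\sT(-,Y)$. Its terms are sums of shifts of the projective modules $\Hom(-,\phi(Z_n)^\vee YZ_0)$, and $\phi(Z_n)^\vee YZ_0$ lies in $\sI$. The minimal resolution is a summand of this one, so it only involves the modules $\wh{B_u}$ with $B_u\in\sI$. It has finite length by Corollary \ref{cor:gldim}. It therefore suffices to show that $\Ext^*_A(L,\wh{B_u}\otimes D)=0$ for $B_u\in\sI$ and any graded vector space $D$.

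For $B\in\sS$, define an exact functor $\Theta_B$ on right modules by $(\Theta_BL')(X)=L'(BX)$. The duality between $B$ and $B^\vee$ makes $\Theta_B$ and $\Theta_{B^\vee}$ adjoint on both sides. We have $\wh{B_u}\otimes D=\Theta_{B_u^\vee}(\wh{B_1}\otimes D)$, so
\[\Ext^*_A(L,\wh{B_u}\otimes D)=\Ext^*_A(\Theta_{B_u}L,\wh{B_1}\otimes D).\]
Finally $\Theta_{B_u}L=0$, because $B_uX\in\sI$ for all $X$.

The proof for $\sT(Y,-)$ is the same, using the resolution $C_\bullet(Y,-)$ by sums of shifts of $\Hom(\phi(Z_n)YZ_0^\vee,-)$.
\end{proof}

\section{The trace of a cell}

\subsubsection{} In this section $q$ is arbitrary. We analyze the subquotients of $T$ attached to the values of the $a$-function, in the following order:
\begin{itemize}
\item In \S\ref{ss:asymptotic} we recall the asymptotic category and record some consequences of relative hard Lefschetz.
\item In \S\ref{ss:lowest} we find its tube algebra in the lowest degree of the trace.
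\item In \S\ref{ss:morita} we show that this lowest degree generates the whole subquotient.
\end{itemize}

\subsection{The asymptotic category}\label{ss:asymptotic}

\subsubsection{}\label{sss:cells} Let $a\colon W\to\Z_{\ge0}$ be Lusztig's function, and let $\sD$ be the set of Duflo involutions. The following facts are proved in \cite[Chapters 13--15 and 18]{Lus03} under positivity hypotheses, which hold for all finite $W$ by \cite{EW14}.
\begin{enumerate}
\item[(C1)] The function $a$ is constant on two-sided cells and is invariant under $\sigma$ and inversion. The polynomial $h_{x,y,z}$ is bar-invariant and lies in $v^{-a(z)}\Z[v]$. If it is nonzero, then $a(z)\ge a(x)$ and $a(z)\ge a(y)$.
\item[(C2)] The constant terms of the $v^{a(z)}h_{x,y,z}$ are the structure constants of a ring $\bJ$ with basis $t_w$ and unit $\sum_{d\in\sD}t_d$. They vanish unless $x$, $y$ and $z$ lie in one two-sided cell. The map $t_w\mapsto t_w^*=t_{w^{-1}}$ is an anti-automorphism of $\bJ$.
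\item[(C3)] Put $\psi_{x,z}=\sum_{d\in\sD,\ a(d)=a(z)}h_{x,d,z}$. Then $\psi(b_x)=\sum_z\psi_{x,z}t_z$ defines an algebra homomorphism $\psi\colon\bH\to\bJ[v^{\pm1}]$, and
\[\psi(b_x)\,t_y=\sum_{a(z)=a(y)}h_{x,y,z}\,t_z .\]
\end{enumerate}

\subsubsection{}\label{sss:amplitude} Fix a value $a$ of the $a$-function. The sums of shifts of the $B_w$ with $a(w)>a$ form an ideal $\sS_{>a}$ of $\sS$. Put $\sQ=\sS/\sS_{>a}$. Property (S2) remains true in $\sQ$ for the $B_w$ with $a(w)\le a$. Let $\sJ_a$ be the category whose objects are finite sums of unshifted $B_w$ with $a(w)=a$, and whose morphisms are those of degree zero in $\sQ$. It is semisimple, and we write $J_w$ for the simple object $B_w$.

Say that $K\in\sQ$ has \emph{amplitude at most $n$} if $K\simeq\bigoplus_{|m|\le n}H^m(K)\sh{m}$ with $H^m(K)\in\sJ_a$. By (S2) there are then canonical morphisms $H^{-n}(K)\to K\to H^n(K)$, both of degree $-n$. If $K'$ has amplitude at most $n'$, then $\Hom^m(K,K')=0$ for $m<-n-n'$, and the canonical morphisms induce an isomorphism
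\begin{equation}\label{eq:extreme}
\Hom^0(H^n(K),H^{-n'}(K'))\simeq\Hom^{-n-n'}(K,K').
\end{equation}
Let $X\in\sJ_a$. By (C1) and (C2), the objects $XB_z$ and $B_zX$ have amplitude at most $a$. If $a(z)<a$, they have amplitude at most $a-1$.

\subsubsection{} For $X,Y\in\sJ_a$ put $X*Y=H^{-a}(XY)$, and let $\iota_{X,Y}\colon X*Y\to XY$ be the canonical morphism. The two sides of
\begin{equation}\label{eq:assoc}
(\iota_{X,Y}Z)\circ\iota_{X*Y,Z}=(X\iota_{Y,Z})\circ\iota_{X,Y*Z}
\end{equation}
identify $(X*Y)*Z$ and $X*(Y*Z)$ with $H^{-2a}(XYZ)$. The associator is defined by requiring \eqref{eq:assoc} to hold, and we omit it from the notation. With this product,
\[\sJ_a=\bigoplus_{a(c)=a}\sJ_c\]
is a sum of Lusztig's asymptotic categories. It is a pivotal multi-fusion category \cite[Theorem 5.2]{EW21}. Its simple objects multiply as the $t_w$ do, and $J_w^\vee\simeq J_{w^{-1}}$.

The functor $\phi$ induces a monoidal autoequivalence of $\sJ_a$, with structure maps determined by $\phi(\iota_{X,Y})=\iota_{\phi X,\phi Y}$. Since $\iota$ has degree $-a$, equation \eqref{eq:theta} shows that $\nu^a\theta$ is a monoidal isomorphism $\phi\simeq\sigma$ of functors on $\sJ_a$. Twisted commutation with the unit of $\sJ_c$ shows that a cell with $\sigma(c)\ne c$ contributes nothing to the twisted center. Therefore
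\begin{equation}\label{eq:center}
\sZ_\phi(\sJ_a)\simeq\bigoplus_{a(c)=a,\ \sigma(c)=c}\sZ_\sigma(\sJ_c).
\end{equation}

\subsubsection{} Let $\rho\in V$ be the sum of the fundamental weights, so that $\phi(\rho)=q\rho$. Write $\eta_X$ for left multiplication by $\rho^a$ on $X$, and put $\eta_{X,Y}=X\eta_Y$. These endomorphisms have degree $2a$. The relative hard Lefschetz theorem \cite[Theorem 1.2]{EW21} says that $\eta_{X,Y}$ induces an isomorphism $H^{-a}(XY)\simeq H^a(XY)$ for $X,Y\in\sJ_a$. Hence there is a unique morphism $\pi_{X,Y}\colon XY\to X*Y$ of degree $-a$ such that
\begin{equation}\label{eq:lefschetz}
\pi_{X,Y}\circ\eta_{X,Y}\circ\iota_{X,Y}=\id .
\end{equation}
It identifies $X*Y$ with $H^a(XY)$. Both $\iota$ and $\pi$ are natural on $\sJ_a$.

\begin{lemma}\label{lem:frobenius}
For $X,Y,Z\in\sJ_a$ we have
\begin{align}
\pi_{X*Y,Z}\circ(\pi_{X,Y}Z)&=\pi_{X,Y*Z}\circ(X\pi_{Y,Z}),\label{eq:coassoc}\\
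(\pi_{X,Y}Z)\circ(X\iota_{Y,Z})&=\iota_{X*Y,Z}\circ\pi_{X,Y*Z}.\label{eq:frob}
\end{align}
\end{lemma}

\begin{proof}
Let $\iota_3$ be the morphism \eqref{eq:assoc}. Put $\eta_1=\eta_{X,Y}Z$ and $\eta_2=X\eta_{Y,Z}$. These commute with each other, and multiplication by $\rho^a$ commutes with every bimodule map.

Each side of \eqref{eq:coassoc} identifies $X*Y*Z$ with $H^{2a}(XYZ)$, so the two sides differ by an automorphism of $X*Y*Z$. Applying \eqref{eq:lefschetz} twice shows that each side is left inverse to $\eta_1\eta_2\iota_3$. So this automorphism is the identity.

By \eqref{eq:extreme}, both sides of \eqref{eq:frob} factor through $\pi_{X,Y*Z}$. It suffices to compare them after composing with its section $\eta_{X,Y*Z}\circ\iota_{X,Y*Z}$. The right side becomes $\iota_{X*Y,Z}$. The left side becomes $(\pi_{X,Y}Z)\circ\eta_1\circ\iota_3$, which equals $\iota_{X*Y,Z}$ by \eqref{eq:assoc} and \eqref{eq:lefschetz}.
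\end{proof}

\subsection{The lowest degree}\label{ss:lowest}

\subsubsection{} Put $\ol\sT=\Tr(\sQ,\phi)$, which is $\sT/\sS_{>a}$ by Lemma \ref{lem:trace}(4). For $X,Y,Z\in\sJ_a$ and $f\colon\phi(Z)*X\to Y*Z$, set
\[\wt f=\iota_{Y,Z}\circ f\circ\pi_{\phi Z,X}\colon\phi(Z)X\to YZ.\]
By naturality of $\iota$ and $\pi$, the rule $[Z,f]\mapsto[Z,\wt f]$ defines a linear map
\[\Xi\colon\Tr(\sJ_a,\phi)(X,Y)\to\ol\sT{}^{-2a}(X,Y).\]

\begin{proposition}\label{prop:lowest}
Let $X,Y,Y'\in\sJ_a$. Then $\ol\sT{}^n(X,Y)=0$ for $n<-2a$, and $\Xi$ is bijective. For morphisms $\alpha\colon X\to Y$ and $\beta\colon Y\to Y'$ in $\Tr(\sJ_a,\phi)$ we have
\[\Xi(\beta)\circ\eta_Y\circ\Xi(\alpha)=\Xi(\beta\circ\alpha).\]
\end{proposition}

\begin{proof}
We compute the coend using the objects $B_z$ with $a(z)\le a$. By \S\ref{sss:amplitude}, the space $\Hom_\sQ(\phi(B_{z'})X,YB_z)$ vanishes below degree $-2a$. In degree $-2a$ it vanishes unless $a(z)=a(z')=a$. This proves the first claim.

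Consider a relation \eqref{eq:slide} of total degree $-2a$. If $g$ has positive degree, then $f=0$. If $g$ has degree zero, then $g$ is a scalar. In both cases the relation is trivial, so by \eqref{eq:extreme}
\[\ol\sT{}^{-2a}(X,Y)=\bigoplus_{a(z)=a}\Hom_{\sJ_a}(\phi(J_z)*X,\ Y*J_z).\]
This is also the source of $\Xi$, so $\Xi$ is bijective.

Now let $\alpha=[Z,f]$ and $\beta=[Z',g]$. Then $\beta\circ\alpha=[Z'*Z,k]$ with $k=(g*Z)\circ(\phi(Z')*f)$. Since $\wt f$ commutes with left multiplication by $\rho^a$,
\[\Xi(\beta)\circ\eta_Y\circ\Xi(\alpha)=\big[Z'Z,\ (\wt gZ)\circ(\phi(Z')\wt f)\circ(\eta_{\phi Z',\phi Z}X)\big].\]
We apply \eqref{eq:frob} and naturality, and then \eqref{eq:assoc} and \eqref{eq:coassoc}:
\begin{align*}
(\wt gZ)\circ(\phi(Z')\wt f)
&=(\iota_{Y',Z'}Z)\circ\iota_{Y'*Z',Z}\circ k\circ\pi_{\phi Z',\phi Z*X}\circ(\phi(Z')\pi_{\phi Z,X})\\
&=(Y'\iota_{Z',Z})\circ\wt k\circ(\pi_{\phi Z',\phi Z}X).
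\end{align*}
Using \eqref{eq:slide} for the morphism $\iota_{Z',Z}\colon Z'*Z\to Z'Z$, we obtain
\[\Xi(\beta)\circ\eta_Y\circ\Xi(\alpha)=\big[Z'*Z,\ \wt k\circ\big((\pi_{\phi Z',\phi Z}\circ\eta_{\phi Z',\phi Z}\circ\iota_{\phi Z',\phi Z})X\big)\big].\]
By \eqref{eq:lefschetz} this is $[Z'*Z,\wt k]=\Xi(\beta\circ\alpha)$.
\end{proof}

\subsection{A Morita equivalence}\label{ss:morita}

\begin{proposition}\label{prop:generate}
Let $\sK$ be the two-sided ideal of morphisms in $\ol\sT$ generated by the spaces $\ol\sT{}^{-2a}(X,X')$ with $X,X'\in\sJ_a$. Then $\sK$ contains the identity of every object of $\sJ_a$.
\end{proposition}

\begin{proof}
Since $\sJ_a$ has a unit, every object has the form $Y*Z$. Write $\iota$, $\pi$ and $\eta$ for the morphisms attached to the pair $(Y,Z)$. By \eqref{eq:lefschetz}, the endomorphism $\iota\pi\eta$ of $YZ$ is idempotent, and $\id_{Y*Z}=(\pi\eta)(\iota\pi\eta)\iota$. So it suffices to show that $\iota\pi\eta\in\sK$.

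Conjugate by the isomorphism $\rot_{Y,Z}\colon YZ\to\phi(Z)Y$. By naturality in $Z$, the endomorphism $\eta=Y\eta_Z$ becomes $\phi(\eta_Z)Y$, which is left multiplication by $q^a\rho^a$. The endomorphism $\iota\pi$ becomes some $\gamma$ of degree $-2a$.

Choose a decomposition $\phi(Z)Y\simeq\bigoplus_jJ_{w_j}\sh{n_j}$ in $\sQ$. Left multiplication by $q^a\rho^a$ is diagonal for this decomposition. The component of $\gamma$ from the $j$-th summand to the $k$-th lies in
\[\ol\sT{}^{\,-2a+n_j-n_k}(J_{w_j},J_{w_k}).\]
It is zero if $n_j<n_k$, by Proposition \ref{prop:lowest}, and it lies in $\sK$ if $n_j=n_k$. Modulo $\sK$ our idempotent is therefore strictly triangular. It is then nilpotent modulo $\sK$, and hence zero modulo $\sK$.
\end{proof}

\subsubsection{} Let $e_a$, $e_{>a}$ and $e_{\ge a}$ be the sums of the idempotents $e_w\in T$ over those $w$ with $a(w)=a$, $a(w)>a$ and $a(w)\ge a$, respectively. Put
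\[E_a=e_a\,(T/Te_{>a}T)\,e_a .\]
This is the endomorphism algebra of $X_a=\bigoplus_{a(w)=a}J_w$ in $\ol\sT$.

\begin{corollary}\label{cor:morita}
The algebra $E=E_a$ vanishes below degree $-2a$. It contains an idempotent $\epsilon$ of degree zero, commuting with the $e_x$, such that:
\begin{enumerate}
\item We have $E\epsilon E=E$.
\item The space $\epsilon E$ vanishes in negative degrees. We have $\epsilon E^0=\epsilon E^0\epsilon$, and this algebra is isomorphic to the tube algebra of $(\sJ_a,\phi)$, with $\epsilon e_x$ corresponding to $\id_{J_x}$.
\item For every $n$ we have $\dim\epsilon E^n\epsilon\le\dim E^{n+2a}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $u=\Xi(\id_{X_a})\in E^{-2a}$ and $\eta=\eta_{X_a}\in E^{2a}$. Both commute with the $e_x$. By Proposition \ref{prop:lowest}, the algebra $E$ vanishes below degree $-2a$, and $u\eta f=f=f\eta u$ for all $f\in E^{-2a}$. Hence $\epsilon=\eta u$ is an idempotent, and $E^{-2a}=E^{-2a}\epsilon$. Now (1) follows from Proposition \ref{prop:generate}.

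If $g\in\epsilon E^n$, then $g=\eta(ug)$ with $ug\in E^{n-2a}$. So $\epsilon E^n=0$ for $n<0$, and $\epsilon E^0=\eta E^{-2a}=\epsilon E^0\epsilon$. The map $f\mapsto\eta f$ is injective on $E^{-2a}$, because $u\eta f=f$. By Proposition \ref{prop:lowest}, the bijection $\alpha\mapsto\eta\,\Xi(\alpha)$ from the tube algebra to $\epsilon E^0\epsilon$ is multiplicative. This proves (2).

If $g\in\epsilon E^n\epsilon$, then $g=(g\eta)u$. So $g\mapsto g\eta$ embeds $\epsilon E^n\epsilon$ in $E^{n+2a}$, which proves (3).
\end{proof}

\section{Semisimplicity and multiplicities}

\subsubsection{} We now prove the assertions of Theorem \ref{thm:main} which concern $\sU$:
\begin{itemize}
\item In \S\ref{ss:simples} we classify the indecomposable objects.
\item In \S\ref{ss:maschke} we decide when $\sU$ is semisimple.
\item In \S\ref{ss:mult} we decompose the objects $B_w$.
\end{itemize}

\subsection{Simple modules}\label{ss:simples}

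\begin{proposition}\label{prop:simples}
For every $q$, the graded simple right $T$-modules up to shift are in bijection with the simple objects of $\sZ$. Let $N\in\sZ_\sigma(\sJ_c)$ be simple and put $a=a(c)$. The corresponding module $L_N$ can be normalized so that $L_Ne_{>a}=0$ and so that, for $a(x)=a$, the space $L_Ne_x$ vanishes below degree $-a$ and has dimension $[N:J_x]$ in degree $-a$.
\end{proposition}

\begin{proof}
For a graded simple module $L$, let $a$ be maximal with $Le_a\ne0$. Then $L$ is a module over $T/Te_{>a}T$. By the usual theory of idempotent truncation, $L\mapsto Le_a$ is a bijection from the graded simple modules with a given value of $a$ to the graded simple $E_a$-modules.

By Corollary \ref{cor:morita}, the functor $M\mapsto M\epsilon$ is a graded Morita equivalence from $E_a$ to the non-negatively graded algebra $\epsilon E_a\epsilon$. A graded simple module over the latter lives in a single degree, so it is a simple module over the tube algebra. Proposition \ref{prop:tube} and \eqref{eq:center} now give the bijection.

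Put $M=L_Ne_a$, and choose the shift for which $M\epsilon$ lies in degree $-a$. Since $M=M\epsilon\cdot\epsilon E_a$, Corollary \ref{cor:morita}(2) shows that $M$ vanishes below degree $-a$ and that $M^{-a}=M\epsilon$. Finally $M\epsilon e_x=\Hom(J_x,N)$.
\end{proof}

\subsection{Maschke's theorem}\label{ss:maschke}

\begin{theorem}\label{thm:maschke}
If $\Pi(q)\ne0$, then $T$ is a finite-dimensional semisimple algebra, and $\sU$ is equivalent to the category of graded objects of $\sZ$. If $\Pi(q)=0$, then $\sT(B_{w_0},B_{w_0})$ is infinite-dimensional and $\sU$ is not semisimple.
\end{theorem}

\begin{proof}
Suppose that $\Pi(q)\ne0$. Then $T$ is finite-dimensional by Proposition \ref{prop:mackey}. Its radical $\mathfrak r$ is a graded ideal. We show by descending induction on $a$ that $e_{\ge a}Te_{\ge a}$ is semisimple. Put $e=e_{>a}$, and assume that $eTe$ is semisimple, that is, $e\mathfrak re=0$.

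\emph{Step 1: the ideal $TeT$ splits off.} Let $Y=\bigoplus_{a(w)>a}B_w$. The subspace $e\mathfrak r$ is a submodule of $eT=\sT(-,Y)$ which vanishes on $\sS_{>a}$. By Proposition \ref{prop:socle} it is zero. In the same way $\mathfrak re=0$. So $\mathfrak r$ annihilates $TeT$ on both sides.

Choose $\chi\in TeT$ lifting the identity element of the image of $TeT$ in the semisimple algebra $T/\mathfrak r$. For $t\in T$ we have $\chi te-te\in\mathfrak re=0$, and similarly $et\chi=et$. Thus $\chi$ is a two-sided identity for $TeT$. It follows that
\[T\simeq TeT\times T/TeT\]
as graded algebras, and that $TeT$ is semisimple.

\emph{Step 2: the algebra $E_a$ is semisimple.} By Step 1,
\[\dim_vE_a=\dim_ve_aTe_a-\dim_ve_a(TeT)e_a .\]
The first term on the right is bar-invariant by Proposition \ref{prop:mackey}. The second is the graded dimension of a semisimple graded algebra. The trace form of such an algebra pairs degree $n$ perfectly with degree $-n$, so the second term is bar-invariant too.

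Since $E_a$ vanishes below degree $-2a$, it therefore vanishes above degree $2a$. By Corollary \ref{cor:morita}, the algebra $\epsilon E_a\epsilon$ is concentrated in degree zero and is the tube algebra. This is semisimple by Proposition \ref{prop:tube}, and $E_a$ is Morita equivalent to it.

\emph{Step 3.} We have $e_{\ge a}Te_{\ge a}\simeq e_{\ge a}(TeT)e_{\ge a}\times E_a$, which completes the induction. Taking $a=0$ shows that $T$ is semisimple. The description of $\sU$ follows from Proposition \ref{prop:simples}.

\medskip

Now suppose that $\Pi(q)=0$, so that $\phi(p_j)=p_j$ for some $j$. For $X\in\sS$, let $M(X)$ be the quotient of $X$ by the span of the elements $\phi(p)m-mp$, for $p\in R$ and $m\in X$. Exchanging the tensor factors gives well-defined natural maps $M(XZ)\to M(\phi(Z)X)$ which satisfy \eqref{eq:rot}. By Lemma \ref{lem:trace}(3), the functor $M$ extends to $\sT$. Up to a shift,
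\[M(B_{w_0})=R/(\phi(p_1)-p_1,\dots,\phi(p_r)-p_r).\]
Since $R$ is free over $R^W$, the element $p_j$ acts non-nilpotently on this space. Hence $\sT(B_{w_0},B_{w_0})$ is infinite-dimensional.

If $\sU$ were semisimple, every nonzero homogeneous morphism between indecomposable objects would be invertible. As $T$ is bounded below, the morphisms between two indecomposable objects would then lie in a single degree. So $T$ would be finite-dimensional, which it is not.
\end{proof}

\subsection{The multiplicity formula}\label{ss:mult}

\subsubsection{}\label{sss:psi} The entries $\psi_{x,z}$ are bar-invariant, and they vanish unless $a(z)\ge a(x)$. By (C1) and (C2),
\begin{equation}\label{eq:psi}
v^a\psi_{x,z}\in\delta_{x,z}+v\Z[v]\qquad\text{when }a(x)=a(z)=a .
\end{equation}
In particular the matrix $(\psi_{x,z})$ is block triangular and is invertible over $\Q(v)$. The next lemma locates the poles of its inverse. The semisimplicity of the Hecke algebra which appears in the proof is known \cite{GU89}; we derive it from Theorem \ref{thm:maschke} to keep the argument uniform.

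\begin{lemma}\label{lem:poles}
If $\nu\in\C^\times$ and $|\nu|\ne1$, then the matrix $(\psi_{x,z})$ is invertible at $v=\nu$.
\end{lemma}

\begin{proof}
Take $\sigma=1$ and $q=\nu^2$, so that $\Pi(q)\ne0$. The rule $Z\mapsto[Z,\theta_Z]\in\sT(B_1,B_1)$ is additive and multiplicative. By \eqref{eq:slide} and \eqref{eq:theta}, replacing $Z$ by $Z\sh{1}$ multiplies its value by $\nu$. By (S3) we obtain an algebra homomorphism from the specialized Hecke algebra $\bH_\nu$ to $e_1Te_1$, where $e_1$ now denotes the projector onto $B_1$.

By (S2), the image is the degree zero part of the target. By \eqref{eq:mackey}, the target has dimension $|W|$ and lies in degree zero. So $\bH_\nu\simeq e_1Te_1$, which is semisimple by Theorem \ref{thm:maschke}.

By (C3), an element of the kernel of $\psi$ on $\bH_\nu$ carries the span of the $b_y$ with $a(y)\ge a$ into the span of those with $a(y)>a$, for every $a$. The kernel is therefore a nilpotent ideal, so it is zero.
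\end{proof}

\begin{theorem}\label{thm:mult}
If $\Pi(q)\ne0$, then in $\sU$ we have
\[B_w\simeq\bigoplus_NL_N^{\oplus m_N(w)},\qquad m_N(w)=\sum_z\psi_{w,z}\,[N:J_z],\]
where $N$ runs over the simple objects of $\sZ$.
\end{theorem}

\begin{proof}
Put $\mu_N(w)=\dim_vL_Ne_w$. Since $T$ is semisimple, $L_N$ occurs in $e_wT$ with multiplicity $\ol{\mu_N(w)}$. Define $f_N(z)\in\Q(v)$ by
\[\mu_N(w)=\sum_z\psi_{w,z}f_N(z).\]
As the $\psi_{w,z}$ are bar-invariant, it suffices to show that $f_N(z)=[N:J_z]$.

\emph{Step 1: an orthogonality relation.} For $j,j'\in\bJ\otimes\Q(v)$, define a bilinear form by
\[(j,j')=\trace\big(\xi\mapsto\sigma^{-1}(j'\xi j^*);\ \bJ\otimes\Q(v)\big).\]
Filter $\bH$ by the $a$-function, and identify the associated graded with $\bJ[v^{\pm1}]$ by $b_z\mapsto t_z$. By (C3), left multiplication by $b_y$ becomes left multiplication by $\psi(b_y)$. Applying the anti-automorphism $b_w\mapsto b_{w^{-1}}$, we see that right multiplication by $b_{x^{-1}}$ becomes right multiplication by $\psi(b_x)^*$. Hence \eqref{eq:mackey} reads
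\[\sum_N\mu_N(x)\ol{\mu_N(y)}=(\psi(b_x),\psi(b_y)).\]
The matrix of $\psi$ is bar-invariant and invertible, so $\sum_Nf_N(x)\ol{f_N(y)}=(t_x,t_y)$. By duality in the asymptotic category,
\[(t_x,t_x)=\sum_{a(z)=a(x)}\dim\Hom(J_{\sigma(z)}*J_x,\ J_x*J_z).\]
This is the dimension of the endomorphism algebra of $J_x$ in $\Tr(\sJ_{a(x)},\phi)$. Proposition \ref{prop:tube} now gives
\begin{equation}\label{eq:parseval}
\sum_Nf_N(x)\ol{f_N(x)}=\sum_N[N:J_x]^2 .
\end{equation}

\emph{Step 2: each $f_N(x)$ is a Laurent polynomial.} By Lemma \ref{lem:poles}, its poles in $\C^\times$ lie on the unit circle. On that circle the left side of \eqref{eq:parseval} is $\sum_N|f_N(x)|^2$. So $f_N(x)$ is bounded there, and it has no pole in $\C^\times$.

\emph{Step 3: the constant terms.} Let $N\in\sZ_\sigma(\sJ_c)$ and put $a=a(c)$. By Proposition \ref{prop:simples} we have $\mu_N(w)=0$ for $a(w)>a$. By block triangularity, $f_N(z)=0$ for $a(z)>a$. For $a(x)=a$, the same proposition gives
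\[\sum_{a(z)=a}v^a\psi_{x,z}\,f_N(z)=v^a\mu_N(x)\in[N:J_x]+v\Z[v].\]
By \eqref{eq:psi} we conclude that $f_N(x)\in[N:J_x]+v\Z[[v]]$ whenever $a(x)=a$.

\emph{Step 4.} Fix $x$. The constant term of the left side of \eqref{eq:parseval} is the sum of the squares of all the coefficients of all the $f_N(x)$. By Step 3, the constant terms of those $f_N(x)$ for which $N$ lies over $\sJ_{a(x)}$ already account for the whole right side. Every other coefficient therefore vanishes, and $f_N(x)=[N:J_x]$ for all $N$.
\end{proof}

\section{Unipotent representations}

\subsubsection{} It remains to pass from the additive trace to the dg trace, and to specialize to groups:
\begin{itemize}
\item In \S\ref{ss:dg} we compute the dg trace and complete the proof of Theorem \ref{thm:main}.
\item In \S\ref{ss:groups} we apply the result to finite reductive groups.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:dg}

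\subsubsection{}\label{sss:dg-hecke} Let $\sS^{\mathrm{ev}}\subset\sS$ consist of the bimodules which are concentrated in even degrees. This subcategory is closed under tensor products, duals and $\phi$, and it contains each $B_w\sh{|w|}$. So it has the same Hochschild complexes as $\sS$, up to quasi-isomorphism. Its morphisms have even degree, so no Koszul signs arise when we regard it as a monoidal dg category with zero differential. We define $\sH_W$ to be its category of dg modules.

More generally, let $\sH$ be a cocomplete monoidal dg category with a monoidal automorphism $F$. We call $(\sH,F)$ a \emph{Hecke category of type $(W,\phi)$} if it is generated by a monoidal subcategory $\sP$ of compact objects, stable under $F$, whose graded cohomology category is monoidally equivalent to $\sS^{\mathrm{ev}}$ in a way that intertwines $F$ with $\phi$. Such a category is rigid, and $(\sH_W,\phi)$ is an example. We put
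\[HH(\sH;F)=\sH\otimes_{\sH\otimes\sH^{\mathrm{rev}}}\sH_F .\]
The twist is normalized so that the canonical functor $\tr\colon\sH\to HH(\sH;F)$ has cyclicity isomorphisms $\tr(XZ)\simeq\tr(F(Z)X)$. The opposite convention replaces $\phi$ by $\phi^{-1}$, which does not affect the condition $\Pi(q)\ne0$.

\begin{proposition}\label{prop:dg}
Let $(\sH,F)$ be a Hecke category of type $(W,\phi)$, and suppose that $\Pi(q)\ne0$. Then $HH(\sH;F)\simeq D(\sZ)$. The object $\tr(B_w\sh{|w|})$ contains $N$ with graded multiplicity $v^{|w|}m_N(w)$, where $v$ stands for the shift $[-1]$.
\end{proposition}

\begin{proof}
We recall the standard description of morphisms in a trace; compare \cite[\S2.2]{Ree26} and \cite{GHW22}. The functor $\tr$ is obtained by tensoring the multiplication $\mult\colon\sH\otimes\sH\to\sH$ with $\sH_F$. By rigidity, $\mult$ has a continuous bilinear right adjoint. This adjoint sends $\one$ to the homotopy coend of $Z\boxtimes Z^\vee$ over $Z\in\sP$, as one checks by pairing with the generators.

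It follows that the objects $\tr(X)$, for $X\in\sP$, are compact generators of $HH(\sH;F)$. It also follows that $\Hom(\tr X,\tr Y)$ is the homotopy coend of $\Hom(F(Z)X,YZ)$ over $Z\in\sP$. The structure maps of this coend are given by the formula of Lemma \ref{lem:trace}(2), with the cyclicity isomorphisms in place of $\rot$.

Filter the bar construction for this coend by skeleta. The second page of the resulting convergent spectral sequence is the homology of $C_\bullet(X,Y)$. By Proposition \ref{prop:mackey} it is concentrated in Hochschild degree zero. So the edge map
\[\sT(X,Y)\to H^*\Hom(\tr X,\tr Y)\]
is an isomorphism. By Lemma \ref{lem:trace}(3), the edge maps respect composition.

Idempotents split in the homotopy category of $HH(\sH;F)$. By Theorems \ref{thm:maschke} and \ref{thm:mult}, the generators are therefore sums, with the stated multiplicities, of shifts of objects $S_N$ such that $H^*\End(S_N)=\C$ and $H^*\Hom(S_N,S_{N'})=0$ for $N\not\simeq N'$. The $S_N$ are compact generators, so $HH(\sH;F)$ is the product of one copy of $\Vect$ for each $N$.
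\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (3) follows from Proposition \ref{prop:simples} and \S\ref{sss:def-U}. The assertions about $\sU$ in parts (1) and (2) are Theorems \ref{thm:maschke} and \ref{thm:mult}. For $\Pi(q)\ne0$, the assertions about $HH(\sH_W;\phi)$ are Proposition \ref{prop:dg}.

Suppose that $\Pi(q)=0$. The differential on $\sS^{\mathrm{ev}}$ is zero, so the spectral sequence above degenerates. Thus $\sT(X,X)$ is a summand of $H^*\End(\tr X)$. For $X=B_{w_0}\sh{|w_0|}$ this space is infinite-dimensional by Theorem \ref{thm:maschke}. A compact object of a semisimple dg category has finite-dimensional endomorphisms, so $HH(\sH_W;\phi)$ is not semisimple.
\end{proof}

\subsection{Finite reductive groups}\label{ss:groups}

\subsubsection{} Let $G$ be a connected semisimple group over $\ol{\F}_p$, with a Steinberg endomorphism $F$ and an $F$-stable Borel subgroup $B$. Fix an isomorphism $\ol{\Q}_\ell\simeq\C$. After rescaling the simple roots, $F$ acts on the characters of $B$ as $q\sigma$ for a real number $q>1$. In particular $\Pi(q)\ne0$. Let $\sH$ be the category of ind-constructible sheaves on $B\backslash G/B$, and let $\sH^{\mathrm{ren}}$ be the ind-completion of its constructible objects. We use two known results.
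\begin{enumerate}
\item[(G1)] Equivariant cohomology is a monoidal equivalence from semisimple complexes on $B\backslash G/B$ to $\sS$ \cite[\S3]{BY13}. By functoriality it intertwines $F^*$ with $\phi$. So $\sH^{\mathrm{ren}}$ is a Hecke category of type $(W,\phi)$.
\item[(G2)] The category $HH(\sH;F)$ is the derived category of unipotent representations of $G^F$. Up to a shift which does not depend on $w$, the trace of the intersection complex $IC_w$ is $IH^*(\ol{X}(w))[|w|]$, where $\ol X(w)\subseteq G/B$ is the closure of the corresponding Deligne--Lusztig variety.
\end{enumerate}
Statement (G2) is derived from \cite[Proposition 8.57]{Zhu25} in \cite[\S6.2]{Ree26}; see also \cite{Ete24}. The derivation in \cite{Ree26} is written for split groups. The only properties of $F$ that it uses are Lang's theorem and the fact that $F$ is an automorphism of the perfection of $(G,B)$. These hold for every Steinberg endomorphism.

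\begin{corollary}\label{cor:groups}
There is an equivalence
\[\Rep(G^F)^{\mathrm{unip}}\simeq\bigoplus_{c=\sigma(c)}\sZ_\sigma(\sJ_c).\]
The irreducible representation corresponding to $N$ occurs in $IH^{|w|+i}(\ol X(w))$ with multiplicity equal to the coefficient of $v^i$ in $m_N(w)$.
\end{corollary}

\begin{proof}
The compact objects of $\sH$ are constructible, and they are stable under convolution with constructible objects \cite[\S4.4]{Ree26}. So $\sH$ is a coreflective two-sided ideal of $\sH^{\mathrm{ren}}$. By \cite[\S\S2.1--2.2]{Ree26}, the category $HH(\sH;F)$ is the full subcategory of $HH(\sH^{\mathrm{ren}};F)$ generated by $\tr(\sH)$. We claim that the two categories coincide.

Let $K_1,\dots,K_r$ be the cones of a basis of $V=\Hom^2(\one,\one)$. Up to shift, $K_1\cdots K_r$ is the pushforward of the constant sheaf along $\mathrm{pt}\to\mathrm{pt}/B$, so it is compact in $\sH$. For constructible $Y$, the object $\tr(YK_j)$ is the cone of a degree two endomorphism of $\tr(Y)$. This endomorphism is nilpotent by Proposition \ref{prop:dg}, so $\tr(Y)$ lies in the thick subcategory generated by $\tr(YK_j)$. By induction, $\tr(Y)$ lies in the thick subcategory generated by $\tr(YK_1\cdots K_r)$. This proves the claim.

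Now (G2) and Proposition \ref{prop:dg} give the equivalence. They also give the multiplicities, up to a shift which depends only on $N$. The polynomial $m_N(w)$ is bar-invariant. So is the graded multiplicity in $IH^*(\ol X(w))[|w|]$, by the hard Lefschetz theorem. The shift is therefore zero.
\end{proof}

\subsubsection{} Let $N\in\sZ_\sigma(\sJ_c)$ be simple. By (C3) and \eqref{eq:psi}, the multiplicity $m_N(w)$ vanishes unless $c\le_{LR}w$, and it is nonzero for some $w\in c$. For Frobenius maps this property characterizes Lusztig's families \cite[\S1.3]{Lus15b}, so our decomposition agrees with his. For split $G$, the results of Losev and Ostrik \cite{LO14} rewrite $\sZ(\sJ_c)$ as a category of twisted sheaves on $A_c/A_c$, as explained in \cite[\S6.5]{Ree26}. In this way Corollary \ref{cor:groups} gives back the main theorem of that paper.

\end{document}
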